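\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{\bf LEMMA}[section]
\newtheorem{Theorem}[Lemma]{\bf THEOREM}
\newtheorem{Corollary}[Lemma]{\bf COROLLARY}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cm}{\mathrm{Cm}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ISPu}{\mathbf{ISP}_{U}}

\title{Lattices of Varieties of Regular Pseudocomplemented Kleene Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which lattices occur as intervals in the lattices of subvarieties of $\K_n$ and $\mathbf M_n$, the varieties of regular pseudocomplemented Kleene and de Morgan algebras of range $n$, for every $n\geq2$. They are exactly the duals of the ideal lattices of countable distributive lattices with $0$, and the answer is the same without regularity. Each of them, placed on top of one fixed finite lattice, is the whole lattice of subvarieties of a subvariety of $\K_2$. With no bound on the range, every distributive dually algebraic lattice with countably many dually compact elements occurs, and a $4$-element chain serves as the finite lattice. Neither the number $2$ nor the number $4$ can be lowered.
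\end{abstract}

\section{Introduction}\label{SA}

A {\it $pm$-algebra} is a bounded distributive lattice equipped with a pseudocomplementation $^\ast$ and an order-reversing involution $^\prime$. It is {\it regular} if it satisfies $x\wedge x^{\prime\ast\prime}\leq y\vee y^\ast$, and it is a {\it pseudocomplemented Kleene algebra} if it satisfies $x\wedge x'\leq y\vee y'$. It has {\it range $n$} if it satisfies
\[(x\wedge x^{\prime\ast})^{n(\prime\ast)}\approx(x\wedge x^{\prime\ast})^{(n+1)(\prime\ast)},\]
where the exponent $n(\prime\ast)$ stands for $n$ applications of $^{\prime\ast}$. Let $\mathbf M$ be the variety of regular $pm$-algebras, $\K$ its subvariety of Kleene algebras, and $\mathbf{PM}_n$ the variety of all $pm$-algebras of range $n$. Put $\mathbf M_n=\mathbf M\cap\mathbf{PM}_n$ and $\K_n=\K\cap\mathbf{PM}_n$. We write $L_V(\V)$ for the lattice of subvarieties of a variety $\V$.

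Sankappanavar \cite{Sa87} treated $L_V(\mathbf{PM}_0)$ and asked for a description of $L_V(\mathbf{PM}_n)$ for $n\geq1$. Adams, Sankappanavar and Vaz de Carvalho \cite{ASV} proved that $\mathbf M_1$ is locally finite, described $L_V(\K_1)$ and $L_V(\mathbf M_1)$, and showed that
\[|L_V(\mathbf M_1)|=|L_V(\K_2)|=2^\omega .\]
They doubted that $L_V(\K_2)$ has any useful description. Later, Casta\~no, Casta\~no, D\'iaz Varela and Mu\~noz Santis \cite{CCDM} found all subvarieties of a non-regular extension of $\K_1$.

As we shall see, the subvarieties of $\K$ correspond to the normal extensions of the modal logic KTB, so work on that logic is also relevant. Kostrzycka \cite{Ko07} constructed a continuum of such logics in the setting that corresponds to range $2$. Miyazaki \cite{Mi07} determined the three largest extensions of KTB. Koussas, Kowalski, Miyazaki and Stevens \cite{KKMS} found a continuum of extensions on the very next level, using graphs that correspond to range $5$.

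Here we pass from the size of these lattices to their structure. Let $\Id(S)$ be the ideal lattice of a join-semilattice $S$ with $0$. Let $L^\partial$ be the dual of a lattice $L$, $\oplus$ the ordinal sum, and $\mathbf k$ the $k$-element chain. Countable sets may be finite. Our results are the following.

\begin{Theorem}\label{A1}
There is a finite lattice $F$ with the following property. Let $2\leq n<\omega$ and let $\mathbf X$ be a variety with $\K_2\subseteq\mathbf X\subseteq\mathbf{PM}_n$. For every lattice $L$, the following are equivalent:

{\rm (1)} $L$ is isomorphic to an interval of $L_V(\mathbf X)$,

{\rm (2)} $L\cong\Id(D)^\partial$ for a countable distributive lattice $D$ with $0$,

{\rm (3)} $F\oplus L\cong L_V(\V)$ for a subvariety $\V$ of $\K_2$.
\end{Theorem}

Once the bound on the range is removed, the only restrictions left are those shared by all congruence-distributive varieties of countable type.

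\begin{Theorem}\label{A2}
For every lattice $L$, the following are equivalent:

{\rm (1)} $L$ is isomorphic to an interval of $L_V(\mathbf X)$ for some congruence-distributive variety $\mathbf X$ of countable type,

{\rm (2)} $L\cong\Id(S)^\partial$ for a countable distributive join-semilattice $S$ with $0$,

{\rm (3)} $\mathbf 4\oplus L\cong L_V(\V)$ for a subvariety $\V$ of $\K$.

\noindent In particular, these lattices are exactly the intervals of $L_V(\K)$, and of $L_V(\mathbf M)$.
\end{Theorem}

\begin{Theorem}\label{A3}
Let $L=\Id(\omega)^\partial=\mathbf 1\oplus\omega^\partial$. Then

{\rm (1)} $L$ is not isomorphic to an interval of $L_V(\mathbf{PM}_1)$,

{\rm (2)} for $k\leq3$, no subvariety $\V$ of $\K$ has $L_V(\V)\cong\mathbf k\oplus L$.
\end{Theorem}

We do not find the smallest possible $F$, and we do not characterise the lattices $L_V(\V)$ without a finite summand.

Je\v zek \cite{Je76} characterised the intervals in the lattice of all varieties of a large type. Pigozzi and Tardos \cite{PT}, and Je\v zek, Pudl\'ak and T\r uma \cite{JPT}, represented wide classes of lattices as whole subvariety lattices, with a signature chosen to suit the lattice. In Theorems \ref{A1} and \ref{A2} the representation takes place inside one given variety of finite type. Some consequences are collected in Corollary \ref{G3}.

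Section \ref{SB} contains the background. In Section \ref{SC} we reduce the problem to one about graphs and obtain control over their quotients. The varieties required by Theorem \ref{A2} are built from subshifts in Section \ref{SD}. Those required by Theorem \ref{A1} are built in Section \ref{SF}, from universal classes constructed in Section \ref{SE}. Section \ref{SG} completes the proofs.

\section{Preliminaries}\label{SB}

Our reference for universal algebra is \cite{BS}. We use the following results of J\'onsson \cite{Jo67} on congruence-distributive varieties. Their lattices of subvarieties are distributive. The subdirectly irreducible members of the variety $\V(\mathcal K)$ generated by a class $\mathcal K$ lie in $\mathbf{HSP}_U(\mathcal K)$. Those of a join of two varieties lie in one of the two.

A class is {\it universal} if it is axiomatised by universal sentences or, equivalently, is closed under $\ISPu$. We have $A\in\ISPu(B)$ precisely when every existential sentence true in $A$ is true in $B$.

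A join-semilattice is {\it distributive} if $s\leq a\vee b$ implies $s=a_1\vee b_1$ for some $a_1\leq a$ and $b_1\leq b$. An algebraic lattice is the ideal lattice of its semilattice of compact elements, and it is distributive if and only if that semilattice is.

We need Priestley duality in the form given in \cite[Sections 2 and 3]{ASV}. An algebra $A\in\K$ is the algebra of clopen decreasing subsets of a Priestley space $P$ of height at most $1$. The space carries a continuous order-reversing involution $\zeta$, and each $x$ is comparable with $\zeta(x)$. The operations are $X^\ast=P\setminus[X)$ and $X'=P\setminus\zeta(X)$, where $[X)$ is the increasing set generated by $X$. The set $[X)$ is closed when $X$ is closed, and clopen when $X$ is clopen and decreasing. The set $\mathrm{Min}(P)$ is closed. Every clopen decreasing subset of a closed subspace is the trace of a clopen decreasing subset of $P$.

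A {\it KTB-algebra} is a Boolean algebra with an operation $\Diamond$ that preserves $0$ and $\vee$ and satisfies
\[a\leq\Diamond a,\qquad a\wedge\Diamond b=0\ \mbox{ iff }\ \Diamond a\wedge b=0 .\]
These algebras form a variety. As usual, $\Box=\neg\Diamond\neg$.

A {\it graph} $G$ is a non-empty set with a reflexive symmetric relation $R$, called adjacency. The {\it neighbours} of $x$ are the members of $R(x)\setminus\{x\}$, and their number is the {\it degree} of $x$. The subsets of $G$, with $\Diamond X=R(X)$, form a KTB-algebra $\Cm(G)$. Whether a vertex belongs to the value of a term of depth $r$ depends only on the ball of radius $r$ about it and on the traces of the arguments on that ball. We call this fact {\it locality}.

A {\it bounded morphism} is a map $f$ between graphs such that $f(R(x))=R(f(x))$ for all $x$. It does not increase degrees, and it maps each component onto a component. The ultrafilters of a KTB-algebra $A$ form a graph $A_+$, in which $u$ and $v$ are adjacent if $\Diamond a\in u$ for all $a\in v$. If $B$ is a subalgebra of $A$, then restriction is a bounded morphism from $A_+$ onto $B_+$, and $a\in A$ belongs to $B$ if and only if $\{u\colon a\in u\}$ is a union of its fibres (see \cite[Chapter 5]{BRV} for this duality).

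\section{Kleene algebras and graphs}\label{SC}

The following construction goes back to Kalman \cite{Ka58}. For algebras of sets it is essentially the rough set representation of J\"arvinen and Radeleczki \cite{JR}. Given a KTB-algebra $B$, let
\[K(B)=\{(a,b)\in B^2\colon a\wedge\Diamond b=0\},\]
regarded as a sublattice of $B\times B^\partial$, and put $(a,b)'=(b,a)$. The pseudocomplement of $(a,b)$ is $(\Box b,\neg b)$.

For all $x,y\in K(B)$, the element $(0,0)$ lies above $x\wedge x'$ and $x\wedge x^{\prime\ast\prime}$, and below $y\vee y'$ and $y\vee y^\ast$. Hence $K(B)\in\K$. For $x=(a,b)$ we have
\[(x\wedge x^{\prime\ast})^{n(\prime\ast)}=(\Box^{n+1}a,\neg\Box^na).\]
So $K(B)\in\K_2$ whenever $B$ satisfies $\Diamond^2x\approx\Diamond^3x$.

\begin{Theorem}\label{C1}
The map $\W\mapsto\V(K(\W))$ is an order-isomorphism from the non-trivial varieties of KTB-algebras onto the subvarieties of $\K$ that properly contain the Boolean algebras. Consequently, $L_V(\V(K(\W)))\cong\mathbf 1\oplus L_V(\W)$ for non-trivial $\W$.
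\end{Theorem}

\begin{proof}
Given a term $t$ in $\wedge,\vee,\neg,\Box,0,1$, obtain $t^\sharp$ by replacing $\neg$ with $^{\prime\ast\prime}$ and $\Box$ with $^{\prime\ast}$. Then $t^\sharp$ acts as $t$ on first coordinates. Only the top of $K(B)$ has first coordinate $1$, so $B$ satisfies $t\approx1$ if and only if $K(B)$ satisfies $t^\sharp\approx1$. Thus the map is an order-embedding.

The construction $K$ preserves products and embeddings. It also preserves surjections: if $a,b$ are preimages of the coordinates of a pair, then $(a,b\wedge\neg\Diamond a)$ is a preimage of the pair. So $\{B\colon K(B)\in\V\}$ is a variety for each variety $\V$. It therefore suffices to embed each non-Boolean $A\in\K$ in some $K(B)\in\V(A)$.

Let $P$ be the dual space of $A$. Make $G=\mathrm{Min}(P)$ a graph by declaring $u,v$ adjacent when $u\leq\zeta(v)$. Then $\Diamond U=G\cap\zeta([U))$. It follows that balls are closed. A clopen subset $U$ of $G$ is the trace of some $X\in A$, and $[U)=[X)$, so these subsets form a subalgebra $B$ of $\Cm(G)$. Since $P=G\cup\zeta(G)$, the formulas for $X^\ast$ and $X'$ show that
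\[\eta(X)=(G\cap\zeta(X),\,G\setminus X)\]
defines an embedding of $A$ in $K(B)$.

Suppose an identity fails in $K(B)$ for the arguments $(a_i,b_i)$, its two sides differing in some coordinate at a vertex $w$. We may assume that $\zeta(w)\neq w$. Indeed, a fixed point of $\zeta$ has no neighbours, so a failure there gives a failure in the subalgebra $K(\{\emptyset,G\})$. Such a failure occurs at every vertex, and some vertex is not fixed because $A$ is not Boolean.

Let $C$ be a ball of large radius about $w$. It contains no fixed point, so $C$ and $\zeta(C)$ are disjoint closed sets. The set $(C\setminus b_i)\cup\zeta(C\cap a_i)$ is clopen and decreasing in $C\cup\zeta(C)$, so it is the trace of some $X_i\in A$. Now $\eta(X_i)$ agrees with $(a_i,b_i)$ on $C$. By locality, the identity fails in $A$.
\end{proof}

Our next aim is to produce graphs with few quotients. A {\it coloured graph} is a graph $G$ with a map $\chi$ into a finite set of integers, each at least $4$. Form $\widetilde G$ by attaching to each vertex $v$ four new paths, of lengths $1$, $2$, $3$ and $\chi(v)$. We call $v$ a {\it hub} and the paths its {\it legs}. Paths of lengths $1,2,3$, attached to a single vertex, appear for a similar purpose in \cite{KKMS}. Form $\widehat G$ from $\widetilde G$ by adding an {\it apex} adjacent to every vertex.

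\begin{Lemma}\label{C2}
Let $G$ be a connected coloured graph and $f$ a bounded morphism from $\widetilde G$ onto a graph $Q$ with $|Q|\geq3$. Then $Q=\widetilde H$ for a coloured graph $H$. Moreover, $f$ maps each hub $v$ to a hub of the same colour, and maps the legs of $v$ isomorphically onto those of $f(v)$.
\end{Lemma}

\begin{proof}
Let $v_0,\ldots,v_k=v$ be a leg, and put $q_i=f(v_i)$. As $Q$ is connected, $q_0$ has degree $1$ and its neighbour is $q_1$. If $0<i<k$ and $q_i$ does not have degree $1$, then it has exactly the two neighbours $q_{i-1}$ and $q_{i+1}$. Hence one of the following holds:

(a) $q_0,\ldots,q_k$ is a path whose inner vertices have degree $2$,

(b) $Q$ is the path $q_0,\ldots,q_i$ for some $i<k$.

\noindent Case (b) is impossible for $k\leq2$. So, if $Q$ were a finite path, then $f(v)$ would be at distance $1$ from one end and $2$ from the other, and $|Q|=4$. The leg of length $3$ would then satisfy (a), putting $f(v)$ at distance $3$ from an end, which is absurd. Thus (a) always holds.

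A path as in (a) is determined by its edge at $f(v)$. The four legs of $v$ have different lengths, so $f(v)$ has degree at least $4$. The images of hubs are therefore exactly the vertices of degree at least $4$. All neighbours of $f(v)$ off these four paths are images of hubs, and the lemma follows.
\end{proof}

\begin{Lemma}\label{C3}
Let $G$ be a connected coloured graph that is the union of two cliques, and $f$ a bounded morphism from $\widehat G$ onto a graph $Q$ with $|Q|>9$. Then $Q=\widehat H$ for a coloured graph $H$, the apex is mapped to the apex, and $f$ maps $\widetilde G$ onto $\widetilde H$ as in Lemma \ref{C2}.
\end{Lemma}

\begin{proof}
Let $q$ be the image of the apex and $Z=f^{-1}(q)$. Then $f$ restricts to a bounded morphism from $\widehat G\setminus Z$ onto $Q\setminus\{q\}$. By Lemma \ref{C2}, we need only show that $Z$ contains no vertex of $\widetilde G$.

Every $v\in Z$ has $f(R(v))=Q$, so $Z$ contains only the apex and hubs. Suppose it contains a hub. Then at most four vertices of $Q\setminus\{q\}$ are not images of hubs.

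The hubs outside $Z$ lie in at most two components of $\widehat G\setminus Z$, each of the form $\widetilde C$. If one of these had an image with at least three vertices, then, by Lemma \ref{C2}, that image would contain at least ten vertices that are not images of hubs. So each of the images has at most two vertices. This gives $|Q|\leq1+4+4$, a contradiction.
\end{proof}

\section{Subvarieties of $\K$}\label{SD}

Fix a countable distributive join-semilattice $S=\{s_0,s_1,\ldots\}$ with $0$, and adjoin a new greatest element $1\notin S$. We first represent $\Id(S)$ by {\it subshifts}, that is, closed shift-invariant sets of bi-infinite words. The construction adapts the approximation of distributive semilattices by Bratteli diagrams (see \cite{GW}) and the passage from such diagrams to dynamical systems \cite{HPS}.

For a finite set $J\subseteq S\cup\{1\}$, call $s$ {\it $J$-prime} if, whenever $s\leq\bigvee E$ with $E\subseteq J$, we have $s\leq i$ for some $i\in E$. The element $1$ is $J$-prime. If $s\in S$ is not $J$-prime, as witnessed by $E$, then $s=\bigvee_{i\in E}t_i$ with $t_i\leq i$, and each $t_i$ lies below more members of $J$ than $s$ does. By induction, every element is a finite, possibly empty, join of $J$-prime elements.

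We may therefore choose finite sets $J_0=\{1\},J_1,J_2,\ldots$, all containing $1$, such that the members of $J_{n+1}$ are $J_n$-prime and each member of $J_n\cup\{s_n\}$ is a join of members of $J_{n+1}$.

Write $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ for the colours $4,5,6,7$, and call $\mathsf a$ and $\mathsf b$ {\it separators}. We define words $u_{n,j}$, of {\it level} $n$ and {\it label} $j\in J_n$. Let $u_{0,1}=\mathsf{cd}$. For $j\in J_{n+1}$, let
\[u_{n+1,j}=v_1\epsilon_1v_2\epsilon_2\cdots\epsilon_{q-1}v_q,\]
where
\[\{v_1,\ldots,v_q\}=\{u_{n,i}\colon i\in J_n,\ i\geq j\},\qquad v_1=v_q=u_{n,1},\qquad
\epsilon_1\cdots\epsilon_{q-1}=\mathsf{abb}\,\mathsf a^k\,\mathsf b\,\mathsf a^l .\]
Here $k,l\geq1$, $k+l=|J_n|+|J_{n+1}|$, and different labels $j$ receive different values of $k$. The words of a given level are distinct and of equal length.

An {\it $n$-parsing} of a bi-infinite word is a decomposition into words of level $n$, its {\it blocks}, alternating with single separators. Let $Y$ be the subshift of all words that have an $n$-parsing for every $n$.

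Parsings are unique, by induction on $n$. Indeed, an $(n+1)$-parsing refines to the $n$-parsing, and in the sequence of separators of the latter, $\mathsf{bb}$ occurs at one fixed place in each block of level $n+1$ and nowhere else. Since the lengths of the blocks tend to infinity, no word in $Y$ is periodic.

\begin{Lemma}\label{D1}
The non-empty subshifts of $Y$, ordered by inclusion, form a lattice isomorphic to $\Id(S)^\partial$.
\end{Lemma}

\begin{proof}
First we observe that each finite factor of a word $w\in Y$ is a factor of one of its blocks. This is clear unless some position is a separator in every parsing. Around such a position, $w$ reads $u_{n,1}\epsilon u_{n,1}$ for every $n$. This is a factor of $u_{n+1,1}$, which is a block of every word in $Y$.

For $I\in\Id(S)$, let $Y_I$ be the subshift of words all of whose blocks have labels outside $I$. Let $j\in J_n\setminus I$. We can choose $j=j_n\geq j_{n+1}\geq\cdots$ with $j_m\in J_m\setminus I$. All the words used in building $u_{m,j_m}$ have labels outside $I$, and $u_{n,j}$ is among them. Suitable shifts of the periodic words with period $u_{m,j_m}\mathsf a$ therefore accumulate at a word of $Y_I$ having $u_{n,j}$ as a block. So $Y_I\neq\emptyset$, and the labels occurring in $Y_I$ are exactly those outside $I$. As every element of $S$ is a join of labels, $Y_I\subseteq Y_{I'}$ if and only if $I'\subseteq I$.

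Now let $Z\subseteq Y$ be a non-empty subshift. Let $O_n\subseteq S$ consist of those $j\in J_n$ for which $u_{n,j}$ is a block of no word in $Z$, and let $I$ be the ideal generated by $\bigcup_nO_n$. By the first paragraph and the closedness of $Z$, we have $Y_I\subseteq Z$.

Any member of $J_{m+1}$ below a member of $O_m$ lies in $O_{m+1}$, so the joins $\bigvee O_m$ increase with $m$. Suppose that $w\in Z$ has a block $u_{n,j}$ with $j\in I$. Take $m\geq n$ with $j\leq\bigvee O_m$. The block lies within a block $u_{m+1,k}$ with $k\leq j$. Since $k$ is $J_m$-prime, it lies below a member of $O_m$. Thus $k\in O_{m+1}$, a contradiction. Hence $Z=Y_I$.
\end{proof}

For $w\in Y$, let $G_w$ be the path on $\mathbb Z$ coloured by $w$, and let $T_w=\widetilde{G_w}$. For a non-empty subshift $Z\subseteq Y$, let $\W_Z$ be the variety generated by $\{\Cm(T_w)\colon w\in Z\}$.

\begin{Lemma}\label{D2}
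Let $w\in Y$.

{\rm (1)} A bounded morphism from $T_w$ onto a graph with at least three vertices is an isomorphism. If $z\in Y$ and $T_z\cong T_w$, then $z$ is a shift of $w$.

{\rm (2)} A subalgebra of $\Cm(T_w)$ either generates $\V(\Cm(T_w))$, or is isomorphic to the algebra of a single vertex or of a single edge.

{\rm (3)} If $B\in\W_Z$ is countable and $0\neq b\in B$, then there are $z\in Z$ and a homomorphism $h\colon B\to\Cm(T_z)$ with $h(b)\neq\emptyset$.
\end{Lemma}

\begin{proof}
(1) By Lemma \ref{C2}, such a morphism $f$ preserves hubs, colours and legs. The colours along $G_w$ follow the cyclic order $\mathsf c$, $\mathsf d$, separator. So, for hubs $p$ and $q$, the equality $f(p)=f(q)$ implies $f(p+1)=f(q+1)$ and $f(p-1)=f(q-1)$. As $w$ is not periodic, $p=q$. The cyclic order also excludes reflections, which gives the second assertion.

(2) Let $C$ be the subalgebra, and write $x\sim y$ if no member of $C$ separates $x$ and $y$. Suppose $x\sim y$ and $x_1\in R(x)$. If $x_1$ were equivalent to no member of the finite set $R(y)$, some $X\in C$ would contain $x_1$ and miss $R(y)$. Then $\Diamond X$ would separate $x$ and $y$. So the quotient map is a bounded morphism.

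By (1), either the quotient is a vertex or an edge, or $C$ separates all vertices. In the latter case every subset of a finite ball is the trace of a member of $C$. By locality, $C$ then satisfies the same identities as $\Cm(T_w)$.

(3) Take a variable $x_c$ for each $c\in B$, and list as $t_0,t_1,\ldots$ the terms that vanish under $x_c\mapsto c$. For each $r$, the term
\[x_b\wedge\neg\Diamond^r(t_0\vee\cdots\vee t_r)\]
has a non-zero value in $B$. So it has a non-empty value under some valuation in some $\Cm(T_{z_r})$ with $z_r\in Z$. After a shift, this value contains a vertex on one of the legs of the hub $0$. Pass to a subsequence along which that vertex is constant and the words and valuations converge pointwise. By locality, the limit valuation makes $x_b$ non-empty and every $t_i$ empty. It therefore defines the required homomorphism.
\end{proof}

\begin{Theorem}\label{D3}
$L_V(\W_Y)\cong\mathbf 3\oplus\Id(S)^\partial$, and so $L_V(\V(K(\W_Y)))\cong\mathbf 4\oplus\Id(S)^\partial$.
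\end{Theorem}

\begin{proof}
The trivial variety, the variety of a vertex and the variety of an edge form a $3$-element chain. It lies below every $\W_Z$, since the bipartition of the tree $T_w$ is a bounded morphism onto an edge. It lies strictly below, since $\Cm(T_w)$ fails $\Diamond^2x\approx\Diamond x$.

Let $\W\subseteq\W_Y$, and put $Z=\{w\in Y\colon\Cm(T_w)\in\W\}$. By locality, $Z$ is a subshift. By Lemma \ref{D2}(3), $\W$ is generated by the subalgebras of the algebras $\Cm(T_w)$ that it contains. By Lemma \ref{D2}(2), $\W$ belongs to the above chain if $Z=\emptyset$, and $\W=\W_Z$ otherwise.

In view of Lemma \ref{D1} and Theorem \ref{C1}, it remains to show that $\Cm(T_w)\in\W_Z$ implies $w\in Z$. Apply Lemma \ref{D2}(3) to the algebra of finite and cofinite subsets of $T_w$, with $b$ a singleton. The sets $h(\{v\})$ are disjoint. Their union is non-empty and closed under $\Diamond$, so it is all of $T_z$. Define $f\colon T_z\to T_w$ by $x\in h(\{f(x)\})$. The equations $h(\Diamond\{v\})=\Diamond h(\{v\})$ say that $f$ is a bounded morphism, and $f$ is onto because $T_w$ is connected. By Lemma \ref{D2}(1), $w$ is a shift of $z\in Z$.
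\end{proof}

\section{Lattices of universal classes}\label{SE}

In range $2$ there is no room for long paths, and universal classes will take the place of subshifts.

Let $M$ be an algebra with one ternary operation $\mu$, and put $s(x)=\mu(x,x,x)$. Call $M$ {\it admissible} if, for all $x,y\in M$,
\[x,s(x),s^2(x),\ldots\mbox{ are distinct},\qquad \mu(x,y,x)=y\mbox{ whenever }x\neq y .\]
An example is $\omega$, with $\mu(k,k,k)=k+1$ and $\mu(x,y,z)=y$ otherwise.

A triple $(x,y,z)$ has {\it index} $i$ if $z=s^i(x)$. No triple has two indices. Put
\[f_i(x,y)=\mu(x,y,s^i(x)).\]
Changing $\mu$ on triples of positive index affects neither $s$ nor admissibility. So $f_1,f_2,\ldots$ can be prescribed independently, and we shall use them as Skolem functions.

\begin{Theorem}\label{E1}
Let $D$ be a countable distributive lattice with $0\neq1$, and $\psi$ an existential sentence true in some admissible algebra. There is a universal class $\mathcal C$ of admissible algebras, all satisfying $\psi$, whose lattice of universal subclasses {\rm (}including the empty class{\rm )} is isomorphic to $\Id(D)^\partial$.
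\end{Theorem}

\begin{proof}
We impose axioms in $\omega$ stages. At each stage we have a finite $\{0,1\}$-sublattice $E$ of $D$, a formula $\gamma_d(x)$ for each $d\in E$, finitely many requirements, and finitely many reserved positive indices.

The formula $\gamma_0$ is $x\neq x$, and $\gamma_1$ is $x=x$. Any other $\gamma_d$ is $f_i(x,x)=x$, where $i$ is reserved for $d$ alone. The {\it type} of an algebra is the set of those $d\in E$ for which it satisfies $\exists x\,\gamma_d(x)$.

A {\it requirement} is given by $c,d\in E$, a quantifier-free formula $\beta(z_1,\ldots,z_m)$, and indices $k+1,\ldots,k+m$ reserved for it alone. It states:
\begin{quote}
Whenever $\gamma_c(x)$ and $\gamma_d(y)$ hold, the tuple $(f_{k+1}(x,y),\ldots,f_{k+m}(x,y))$ satisfies $\beta$, and the evaluation of $\beta$ at this tuple applies $\mu$ to no triple of index greater than $k$.
\end{quote}
This is expressed by a set of universal sentences. A {\it model} is an admissible algebra meeting all the requirements imposed so far. The last clause of a requirement ensures the following.

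\smallskip
$(\ast)$ If $\mu$ is changed on triples whose indices are positive and exceed all reserved indices, then a model remains a model, of the same type.
\smallskip

We begin with $E=\{0,1\}$ and no requirements. Throughout, we maintain the condition that {\it every prime filter of $E$ is the type of a model}. There are three kinds of step.

\medskip
{\bf Step A: imposing $(c,d,\beta)$.} Suppose that, for each prime filter $p$ of $E$ containing $c$ and $d$, some tuple in some model $M_p$ of type $p$ satisfies $\beta$. Choose $k$ exceeding all reserved indices and the indices of all triples used in these finitely many evaluations of $\beta$. Impose the requirement given by $c,d,\beta$ and $k$.

In $M_p$, redefine $f_{k+1},\ldots,f_{k+m}$ to be constant, with the entries of the chosen tuple as values. By $(\ast)$, the result has type $p$ and meets the old requirements, and it plainly meets the new one. For the other prime filters the new requirement is vacuous. So our condition is maintained.

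\medskip
{\bf Step B: enlarging $E$ to a finite sublattice $E'$.} Reserve a new large index $i$ for each $d\in E'\setminus E$. Given a prime filter $p$ of $E'$, take a model of type $p\cap E$. For each new $d$, put $f_i(x,x)=x$ for all $x$ if $d\in p$, and $f_i(x,x)=s(x)$ for all $x$ otherwise. By $(\ast)$, this gives a model of type $p$.

Now use Step A to impose all of
\[(c,\,d,\,\gamma_g(z))\qquad\mbox{and}\qquad(c\vee d,\ c\vee d,\ \gamma_c(z)\mbox{ or }\gamma_d(z)),\]
where $c,d,g\in E'$ and $c\wedge d\leq g$. The hypothesis of Step A holds because every prime filter is a type. Afterwards the types of models are exactly the prime filters, as they were at the outset.

\medskip
{\bf Step C: deciding a sentence $\exists\bar z\,\beta$.} This rests on the following.

\smallskip
\noindent{\bf Claim.} If $M$ and $M'$ are models of types $p\subseteq p'$, then $M$ embeds in a model of type $p'$.
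\smallskip

Extend the two operations to the disjoint union of $M$ and $M'$ as follows. Suppose that $x$ and $y$ lie in different parts and satisfy the hypotheses $\gamma_c(x)$ and $\gamma_d(y)$ of a requirement. Since $c,d\in p'$, some $x',y'\in M'$ satisfy them too. Put $f_i(x,y)=f_i(x',y')$ for the indices $i$ reserved for that requirement. On all other triples that meet both parts, put $\mu(x,y,z)=y$. Both parts are subalgebras of the resulting algebra, which is therefore a model of type $p'$. This proves the claim.

By the claim, the types of the models of $\exists\bar z\,\beta$ form an increasing set of prime filters of $E$. As $E$ is finite, this set is $\{p\colon d\in p\}$ for some $d\in E$. Impose $(d,d,\beta)$ by Step A. From now on, $\exists\bar z\,\beta$ is equivalent to $\exists x\,\gamma_d(x)$ in every model.

\medskip
Apply Step C first to $\psi$. Here $d=1$, so all later models satisfy $\psi$. Then alternate Steps B and C so as to exhaust $D$ and decide every existential sentence. Let $\mathcal C$ be the class of admissible algebras meeting all the requirements.

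The type of a member of $\mathcal C$, now taken in $D$, is a prime filter. By compactness, every prime filter of $D$ occurs. Each existential sentence is equivalent in $\mathcal C$ to some $\exists x\,\gamma_d(x)$. So the universal subclasses of $\mathcal C$ are the classes
\[\mathcal C_I=\{M\in\mathcal C\colon\mbox{the type of $M$ is disjoint from }I\},\qquad I\in\Id(D).\]
By the prime ideal theorem, $\mathcal C_I\subseteq\mathcal C_{I'}$ if and only if $I'\subseteq I$.
\end{proof}

\section{Subvarieties of $\K_2$}\label{SF}

We now encode admissible algebras in graphs of diameter $2$. As in the examples of range $2$ in \cite{ASV}, the information is carried by the missing edges.

Let $N$ be an admissible algebra with a distinguished constant $e$. The graph $G(N)$ has six {\it sorts} of vertices: four copies $U_i=\{x_i\colon x\in N\}$ of $N$, for $0\leq i\leq3$, the set $T=N^3$, and a copy $T'=\{t'\colon t\in T\}$ of $T$. Let $\perp$ be the least symmetric relation such that, for $x\in N$ and $t=(x,y,z)\in T$,
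\[x_0\perp x_1,x_2,x_3,\qquad t\perp x_1,y_2,z_3,t',\qquad t'\perp\mu(t)_0 .\]
Two vertices are adjacent when they are {\it not} related by $\perp$. For $X\subseteq G(N)$, put
\[X^\perp=\{v\colon v\perp x\mbox{ for all }x\in X\}=G(N)\setminus\Diamond X.\]
Give the seven sets $\{e_0\}$, $U_0\setminus\{e_0\}$, $U_1$, $U_2$, $U_3$, $T$, $T'$ the colours $4,\ldots,10$. The graph $G(N)$ is connected, and both $U_0\cup T$ and its complement are cliques. Let
\[A(N)=\Cm\bigl(\widehat{G(N)}\bigr).\]
Because of the apex, $\Diamond^2X=1$ for every non-zero $X\in A(N)$. Hence all subalgebras of $A(N)$ are simple, and $K(A(N))\in\K_2$.

Call an algebra {\it small} if it has at most $2^9$ elements, and {\it large} otherwise. For a large subalgebra $B$ of $A(N)$, put
\[B^\circ=\{X\in B\colon X\subseteq G(N)\},\qquad N_B=\{x\in N\colon\{x_0\}\in B\}.\]

\begin{Lemma}\label{F1}
Let $B$ be a large subalgebra of $A(N)$.

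{\rm (1)} $B^\circ$ is a subalgebra of $\Cm(G(N))$ containing the colour classes. Each existential sentence about $B$ is equivalent to an existential sentence about $B^\circ$ with the colour classes as constants, by a translation independent of $B$ and $N$.

{\rm (2)} $N_B$ is a subalgebra of $N$, and the singletons in $B^\circ$ are exactly those of the vertices of $G(N_B)$.

{\rm (3)} Up to isomorphism, $N_B$ depends only on the isomorphism type of $B$.
\end{Lemma}

\begin{proof}
Partition any graph $\widehat H$ into finitely many {\it layers}. The apex forms one layer, and the hubs of each colour form a layer. The remaining vertices are classified by the colour of their hub, the length of their leg and their position on it. The layers can be read off from the graph alone. Indeed, the apex is the only vertex adjacent to all others, and after its removal the hubs are the vertices of degree at least $4$.

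Consecutive layers along the legs are joined by perfect matchings. Hence $A(N)_+=\widehat H$, where $H=\Cm(G(N))_+$ has the induced colouring. The graph $H$ is connected and is the union of two cliques. Apply Lemma \ref{C3} to $A(N)_+\to B_+$. It shows that the layers of $A(N)_+$ are the preimages of those of $B_+$. So the layers of $\widehat{G(N)}$ belong to $B$, and any isomorphism between large subalgebras of algebras $A(N)$ and $A(N')$ preserves layers.

A subset of a layer can be moved along the legs by applying $\Diamond$ and intersecting with the next layer. So it belongs to $B$ if and only if the corresponding set of hubs does. An element of $B$ thus amounts to a tuple of elements of $B^\circ$, one for each layer, with the apex recorded by $0$ or $1$. The set of these tuples and the operations on them are defined by fixed quantifier-free formulas. This proves (1).

For $1\leq i\leq3$ and $t=(x,y,z)$, we have
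\begin{gather*}
\{x_0\}^\perp\cap U_i=\{x_i\},\qquad\{x_i\}^\perp\cap U_0=\{x_0\},\qquad\{x_1,y_2,z_3\}^\perp\cap T=\{t\},\\
\{t\}^\perp=\{x_1,y_2,z_3,t'\},\qquad\{t'\}^\perp=\{t,\mu(t)_0\}.
\end{gather*}
Since $\{e_0\}$ and the sorts belong to $B$, this proves (2). It also shows that $\mu$ is computed on singletons by a fixed term with layers as parameters. Finally, a set $X\subseteq U_0$ is a singleton if and only if both $X$ and $X^\perp\cap U_1$ are non-empty. This proves (3).
\end{proof}

A large subalgebra may contain many sets that do not come from $N_B$. The next lemma shows that they have no effect on its identities.

\begin{Lemma}\label{F2}
For $k=1,2$, let $B_k$ be a large subalgebra of $A(N_k)$. If $N_{B_1}$ embeds in $N_{B_2}$, then $B_1\in\ISPu(B_2)$.
\end{Lemma}

\begin{proof}
Put $N=N_{B_1}$ and regard it as a subalgebra of $N_{B_2}$. Let $\mathcal X$ be a finite Boolean subalgebra of $B_1^\circ$ containing the colour classes. We shall find a Boolean embedding $h$, from a field of sets containing $X$ and $X^\perp$ for all $X\in\mathcal X$ into $B_2^\circ$, which preserves the colour classes and satisfies
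\begin{equation}\label{eq}
h(X^\perp)=h(X)^\perp\qquad(X\in\mathcal X).
\end{equation}
Taking $\mathcal X$ to contain the values of all relevant subterms then shows that existential sentences pass from $B_1^\circ$ to $B_2^\circ$. By Lemma \ref{F1}(1), this suffices. As $^\perp$ turns unions into intersections, \eqref{eq} need only be checked for the atoms of $\mathcal X$.

If an atom $X$ has at least two elements, then $X^\perp$ has at most one vertex in each sort. By Lemma \ref{F1}(2), there is therefore a finite set $P\subseteq G(N)$ that contains $e_0$, every atom that is a singleton, and $X^\perp$ for every other atom $X$.

The {\it cells} of $G(N_k)$ are the atoms of the finite field of sets generated by the sorts and by $\{p\}$ and $\{p\}^\perp$, for $p\in P$. They belong to $B_k^\circ$. A {\it good pair} is a set of two distinct vertices $u,v\in G(N)$ of the same sort with $\{u,v\}^\perp\subseteq P$. Note that, for any two distinct vertices of $G(N)$ of the same sort, $\{u,v\}^\perp$ is the same in $G(N)$, $G(N_1)$ and $G(N_2)$.

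\smallskip
\noindent{\bf Claim.} Each cell is either a singleton contained in $G(N)$, or contains infinitely many disjoint good pairs.
\smallskip

The trace of $\{p\}^\perp$ on a sort is empty, or a singleton in $G(N)$, or a fibre of a projection in $T$, or a fibre of $\mu$ in $T'$. So a cell that is not a singleton in $G(N)$ is obtained by deleting finitely many vertices from one of the following sets:

(a) a sort $U_i$;

(b) a set $X_1\times X_2\times X_3\subseteq T$, where each $X_i$ is cofinite or is $\{x\}$ with $x_i\in P$, and some $X_i$ is cofinite;

(c) a set $\{t'\colon\mu(t)\in X_0\}$, where $X_0$ is cofinite or is $\{x\}$ with $x_0\in P$.

\noindent Consider pairs of vertices of $G(N)$ in these sets. In (a), every pair is good. In (b), a pair is good if its triples differ in each coordinate where $X_i$ is cofinite. In (c), every pair is good if $X_0$ is a singleton, and otherwise pairs with different values of $\mu$ are good. Admissibility makes $N$ infinite and every fibre of $\mu\colon N^3\to N$ infinite, so the claim follows.

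By the claim, the cells of $G(N_1)$ and $G(N_2)$ correspond bijectively through their traces on $G(N)$, and singletons correspond to singletons. Let $\mathcal F$ be the field generated by $\mathcal X$ and the cells of $G(N_1)$. Let $h$ fix the singleton cells. If an infinite cell consists of $r$ atoms of $\mathcal F$, partition the corresponding cell of $G(N_2)$ into $r-1$ good pairs and a remainder, and let $h$ send the $r$ atoms to these $r$ sets. Each of them belongs to $B_2^\circ$ and contains a good pair. This defines a Boolean embedding $h\colon\mathcal F\to B_2^\circ$ that preserves the sorts and the sets $\{p\}$ and $\{p\}^\perp$ for $p\in P$.

Let $X$ be an atom of $\mathcal X$. If $X$ is a singleton, then \eqref{eq} has just been noted. Otherwise $X^\perp\subseteq P$, and so $h(X^\perp)=X^\perp$. If $X$ is a union of singleton cells, then $h(X)=X\subseteq G(N)$, and $X^\perp$ is the same in both graphs. In the remaining case $h(X)$ contains a good pair, so $h(X)^\perp\subseteq P$. For $p\in P$, we have $h(X)\subseteq\{p\}^\perp$ if and only if $X\subseteq\{p\}^\perp$. Hence $h(X)^\perp=X^\perp$, as required.
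\end{proof}

The algebras of Theorem \ref{E1} have no constant, so we supply one. Let $M$ be admissible or empty. Let $M^+$ be the disjoint union of $M$ and $\omega$, with $e=0$, and extend $\mu$ by
\[\mu(k,k,k)=k+1\quad(k\in\omega),\qquad\mu(0,x,x)=0\quad(x\in M),\]
and by $\mu(x,y,z)=y$ on all other triples outside $M^3$. Then $M^+$ is admissible, and the equation $\mu(e,x,x)=e$ defines $M$ in it.

For a non-empty class $\mathcal D$ of such algebras $M$, put
\[\W(\mathcal D)=\V(\{A(M^+)\colon M\in\mathcal D\}),\qquad\overline{\mathcal D}=\ISPu(\mathcal D)\cup\{\emptyset\}.\]

\begin{Lemma}\label{F3}
{\rm (1)} $A(M^+)\in\W(\mathcal D)$ if and only if $M\in\overline{\mathcal D}$.

{\rm (2)} Let $B\in\W(\mathcal D)$ be subdirectly irreducible. If $B$ is small, it embeds in $A(M^+)$ for some $M\in\mathcal D$. If $B$ is large, then $\V(B)=\V(A(M^+))$ for some $M\in\overline{\mathcal D}$.
\end{Lemma}

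\begin{proof}
Take algebras $M_i\in\mathcal D$ and an ultrafilter on the index set. Let $M^\star$, $N^\star$ and $A^\star$ be the ultraproducts of the $M_i$, the $M_i^+$ and the $A(M_i^+)$, respectively. The formation of $\widehat{G(N)}$ commutes with ultraproducts. So $A^\star$ may be identified with a subalgebra of $A(N^\star)$ containing all singletons, and then $N_{A^\star}=N^\star$.

The algebra $N^\star$ is built from $M^\star$ and an ultrapower $\omega^\star$ in the same way as $M^+$ is built from $M$ and $\omega$. Any subalgebra of $N^\star$ has the form $M\cup\Omega$, where $M$ is a possibly empty subalgebra of $M^\star$ and $\omega\subseteq\Omega\subseteq\omega^\star$. Such a subalgebra contains $M^+$ and embeds in an ultrapower of $M^+$.

Since all subalgebras of $A^\star$ are simple, J\'onsson's results show that every subdirectly irreducible $B\in\W(\mathcal D)$ embeds in some such $A^\star$. If $B$ is finite, it embeds in one of the factors. If $B$ is large, write $N_B=M\cup\Omega$ as above. Lemma \ref{F2} gives $A(M^+)\in\V(B)$. Applied to $B$ and an ultrapower of $A(M^+)$, it gives $B\in\V(A(M^+))$. This proves (2).

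If $A(M^+)\in\W(\mathcal D)$, then it embeds in some $A^\star$. By Lemma \ref{F1}(3), $M^+$ embeds in $N^\star$, and so $M$ embeds in $M^\star$. Conversely, if $M$ embeds in some $M^\star$, then $M^+$ embeds in $N^\star$, and $A(M^+)\in\V(A^\star)$ by Lemma \ref{F2}. This proves (1).
\end{proof}

\begin{Theorem}\label{F4}
There is a finite lattice $F$ such that, for every countable distributive lattice $D$ with $0$, some subvariety $\V$ of $\K_2$ has $L_V(\V)\cong F\oplus\Id(D)^\partial$.
\end{Theorem}

\begin{proof}
Let $\mathcal J$ be a set of representatives of the small algebras that embed in $A(M^+)$ for some admissible $M$. It is finite. Put
\[\W_0=\V(\mathcal J)\vee\V(A(\emptyset^+)),\qquad F=\mathbf 1\oplus L_V(\W_0).\]
By Lemma \ref{F3}(2), each subdirectly irreducible member of $\W_0$ is small or generates $\V(A(\emptyset^+))$. So $F$ is finite.

Let $J\in\mathcal J$. By Lemma \ref{F3}, the admissible algebras $M$ for which $J$ does not embed in $A(M^+)$ form a universal class. Hence there is an existential sentence $\psi_J$, true in some admissible algebra, such that $J$ embeds in $A(M^+)$ whenever $M$ is admissible and satisfies $\psi_J$. Finitely many admissible algebras embed in a single one: take their disjoint union, with $\mu(x,y,z)=y$ on the new triples. So the conjunction $\psi$ of the sentences $\psi_J$ holds in some admissible algebra.

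Apply Theorem \ref{E1} to $\psi$ and the lattice $D\oplus\mathbf 1$, whose proper ideals are the ideals of $D$. We obtain a class $\mathcal C$ whose non-empty universal subclasses form a lattice isomorphic to $\Id(D)^\partial$. By Lemma \ref{F3}(1), the map $\mathcal D\mapsto\W(\mathcal D)$ is an order-embedding of this lattice into $L_V(\W(\mathcal C))$.

Each such $\W(\mathcal D)$ contains $\mathcal J$, by the choice of $\psi$, and contains $A(\emptyset^+)$. So it contains $\W_0$. The inclusion is proper, since for $M\in\mathcal C$ the infinite simple algebra $A(M^+)$ lies neither in $\V(\mathcal J)$ nor in $\V(A(\emptyset^+))$.

Finally, let $\W\subseteq\W(\mathcal C)$ and put $\mathcal D=\{M\in\mathcal C\colon A(M^+)\in\W\}$. This class is universal by Lemma \ref{F3}(1). By Lemma \ref{F3}(2), $\W\subseteq\W_0$ if $\mathcal D$ is empty, and $\W=\W(\mathcal D)$ otherwise. Thus
\[L_V(\W(\mathcal C))\cong L_V(\W_0)\oplus\Id(D)^\partial .\]
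By Theorem \ref{C1}, the subvariety $\V(K(\W(\mathcal C)))$ of $\K_2$ is as required.
\end{proof}

\section{Intervals and sharpness}\label{SG}

Theorems \ref{F4} and \ref{D3} show that (2) implies (3) in Theorems \ref{A1} and \ref{A2}. In both, (3) obviously implies (1). The next lemma supplies the remaining implications. Its last part is the familiar argument with intersections of compact congruences (cf.\ Baker \cite{Ba74}).

\begin{Lemma}\label{G1}
Let $\mathbf U\subseteq\V$ be congruence-distributive varieties of countable type. Then $[\mathbf U,\V]\cong\Id(S)^\partial$ for a countable distributive join-semilattice $S$ with $0$. If $\V\subseteq\mathbf{PM}_n$, then $S$ is a lattice.
\end{Lemma}

\begin{proof}
The dual of $[\mathbf U,\V]$ is distributive and algebraic. Its compact elements are its countably many members that are defined in $\V$ by finitely many identities. For $\V\subseteq\mathbf{PM}_n$, we must show that these varieties are closed under binary joins.

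Let $\V_1$ and $\V_2$ be defined in $\V$ by finite sets of identities $\Sigma_1$ and $\Sigma_2$ in disjoint sets of variables. Let $\theta_i$ be the congruence generated by $\Sigma_i$ on the free algebra $A=F_{\V}(\omega)$. By \cite{Sa87}, every principal congruence of a $pm$-algebra of finite range is a finite join of principal lattice congruences. The finitely generated congruences of a distributive lattice are closed under intersection. So $\theta_1\cap\theta_2$ is generated by a finite set $\Sigma$, and the identities $\Sigma$ hold in $\V_1\vee\V_2$.

Let $C\in\V$ be countable and subdirectly irreducible, and suppose it lies in neither $\V_i$. Some homomorphism from $A$ onto $C$ has a kernel containing neither $\theta_i$. This kernel is meet-irreducible, so by distributivity it does not contain $\theta_1\cap\theta_2$. Thus $C$ fails $\Sigma$. It follows that $\Sigma$ defines $\V_1\vee\V_2$ in $\V$.
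\end{proof}

\begin{proof}[Proof of Theorem \ref{A3}]
(1) We first extend the local finiteness of $\mathbf M_1$ \cite{ASV} to $\mathbf{PM}_1$. On a $pm$-algebra $A$, the conditions $x^\ast=y^\ast$ and $x^{\prime\ast}=y^{\prime\ast}$ together define a congruence $\Psi$, which is equality exactly when $A$ is regular \cite{Sa86}. Since $x^{\ast\ast\ast}=x^\ast$, the quotient $A/\Psi$ is always regular.

If $A\in\mathbf{PM}_1$ is finitely generated, then $A/\Psi$ is finite, so $A$ has only finitely many elements of the form $x^\ast$. Hence $A$ is finitely generated as a de Morgan algebra, and so is finite.

Now let $\mathbf U\subsetneq\V\subseteq\mathbf{PM}_1$, and choose a finite $A\in\V\setminus\mathbf U$. The non-trivial interval
\[[\mathbf U,\mathbf U\vee\V(A)]\cong[\mathbf U\cap\V(A),\V(A)]\]
is finite, by J\'onsson's results. So $[\mathbf U,\V]$ has an atom, whereas $L$ has none.

(2) By Miyazaki \cite{Mi07}, every variety of KTB-algebras, other than the trivial one and that of a single vertex, contains the algebra of an edge. By Theorem \ref{C1}, a subvariety of $\K$ with at most four subvarieties is therefore generated by a finite algebra. By Baker \cite{Ba77}, a finitely generated congruence-distributive variety of finite type is finitely based, so it is not the intersection of an infinite strictly decreasing sequence of varieties. But in $\mathbf k\oplus L$ the least element of $L$ is such a meet, and it has only $k+1\leq4$ elements below or equal to it.
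\end{proof}

\begin{Corollary}\label{G3}
{\rm (1)} Some subvariety of $\K_2$ has finitely many subvarieties and $2^\omega$ covers in $L_V(\K_2)$.

{\rm (2)} For some subvariety $\V$ of $\K$, the lattice $L_V(\V)$ is a chain of cardinality $2^\omega$.

{\rm (3)} The intervals in the lattice of normal modal logics are, up to isomorphism, exactly the distributive algebraic lattices with countably many compact elements. All of them occur above {\rm KTB}.
\end{Corollary}

\begin{proof}
For (1), let $D$ in Theorem \ref{F4} be the countable atomless Boolean algebra, which has $2^\omega$ maximal ideals. For (2), let $S$ in Theorem \ref{D3} be the chain $\mathbb Q\cap[0,1]$. The lattice of normal modal logics is dual to the lattice of varieties of modal algebras, so (3) follows from Lemma \ref{G1} and Theorem \ref{D3}.
\end{proof}

Jackson and Lee \cite[Question 6.4(i)]{JL} asked whether a variety with uncountably many subvarieties must admit an infinite set of identities whose subsets define pairwise distinct subvarieties. Aguilera, Bezhanishvili and Takahashi \cite{ABT} observed that the answer is negative in an infinite signature, and left open the cases of finite signatures and of monoids. The variety in Corollary \ref{G3}(2) is a counterexample of finite signature. It does not settle the question for monoids.

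\end{document}
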